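\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title[Compression norms from a shift operator]
{Compression norms from a shift operator, and additivity violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\A}{{\mathcal{A}}}

\begin{document}

\begin{abstract}
Collins, Fukuda and Zhong estimated the free compression norm, or
$(t)$-norm, by means of analytic subordination for free convolution
powers. We derive their upper and lower bounds from a single identity for
the quadratic form of the compression, which follows directly from the
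definition of freeness. The identity shows that their case distinction on
atoms is unnecessary, and it improves their lower bound. A short algebraic
argument determines the atoms. We also recover their violation of the
additivity of the minimum output entropy, by an argument that needs no
limit theorem for random matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\A,\tau)$ be a von Neumann algebra with a faithful normal tracial
state, let $a\in\A$ be self-adjoint, and let $p\in\A$ be a projection of
trace $t\in(0,1]$ that is free from $a$. The $(t)$-norm of $a$ is
$\|a\|_{(t)}=\|pap\|$. Belinschi, Collins and Nechita \cite{BCN12} defined
it for $a$ in the algebra $M_k$ spanned by $k$ orthogonal projections of
trace $1/k$, and used it to describe the outputs of random quantum
channels. Collins, Fukuda and Zhong \cite{CFZ} bounded it in terms of the
mean, the variance and the range of $a$. This note gives an elementary
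proof of their theorem.

\subsection{The estimates and their proof}

Write $\mu_a$ for the distribution of $a$, and put
$\sigma(a)^2=\tau(a^2)-\tau(a)^2$. The distribution of $t^{-1}pap$ in the
corner $(p\A p,\tau/t)$ is the free convolution power
$\mu_a^{\boxplus 1/t}$ of Nica and Speicher \cite{NS96}. We use this fact
only to give the measure its usual name.

\begin{theorem}\label{thm:main}
Let $a\in M_k$ be Hermitian with $L^-\le a\le L^+$, and let $t\in(0,1]$.
\begin{enumerate}
\item We have
\[
\|a\|_{(t)}\le \max_{\pm}
\left|tL^\pm\pm2\sigma(a)\sqrt{t(1-t)}+(1-t)\tau(a)\right|.
\]
\item We have
\[
\|a\|_{(t)}\ge tL^-+2\sigma(a)\sqrt{t(1-t)}+(1-t)\tau(a).
\]
\item The measure $\mu_a^{\boxplus1/t}$ has an atom if and only if some
eigenvalue of $a$ has multiplicity greater than $k(1-t)$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) contain Theorems 1.1 and 2.10 of \cite{CFZ}, and part (2)
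strengthens Theorem 2.13 there. In Section~\ref{sec:norm} we prove versions
of all three for an arbitrary self-adjoint $a\in\A$.

Earlier estimates for integer $1/t$ come from the superconvergence results
of Bercovici and Voiculescu \cite{BV95} and Kargin \cite{Kar07}. The proof
for general $t$ in \cite{CFZ} uses the subordination function of
$\mu_a^{\boxplus1/t}$ and its continuous extension to the real line, a
Nevanlinna representation, and Biane's description \cite{Bia97} of the
boundary of the subordination domain. Stieltjes inversion then locates the
continuous part of the measure, and the atoms are handled separately by a
theorem of Belinschi and Bercovici \cite{BB04}.

We use none of these tools. We parametrize the range of $p$ in
$L^2(\A,\tau)$ by the reduced words that do not begin with $p-t$. The
quadratic form of $pap$ then splits into three terms, which are the three
terms in (1) and (2).

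The closest earlier argument is Voiculescu's proof of the inequality
\[
\Big\|\sum_i x_i\Big\|\le\max_i\|x_i\|
+2\Big(\sum_i\tau(x_i^2)\Big)^{1/2}
\]
for free centered self-adjoint variables (\cite{Voi86}; see also
\cite{Jun05}). The idea of sorting words by their first letter comes from
there. For integer $1/t$ and $\tau(a)=0$, that inequality and \cite{NS96}
give $\|a\|_{(t)}\le t\|a\|+2\sigma(a)\sqrt t$. The step added here is the
parametrization of the range of $p$, which covers every $t$, produces the
factor $\sqrt{1-t}$, and gives both bounds at once. When $a$ is itself a
projection, a related Jacobi matrix built from alternating words appears in
\cite{WW26}. Our identity can also be read as an operator counterpart of
the known link between free convolution semigroups and the semicircular
evolution; see \cite{Ans}. For the atoms we adapt the use of finite rank
commutators to rule out zero divisors, as in \cite{CS,MSY}.

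\subsection{Application to the minimum output entropy}

The minimum output entropy of a quantum channel $\Phi$ is
$H^{\min}(\Phi)=\min_X H(\Phi(X))$, where $X$ runs over states and $H$ is
the von Neumann entropy. Shor \cite{Sho04} showed that its additivity under
tensor products is equivalent to that of the Holevo quantity. Hayden and
Winter \cite{HW08} disproved additivity for R\'enyi entropies of order
greater than one, and Hastings \cite{Has09} did so for $H^{\min}$. Later
proofs use concentration of measure \cite{BH10,ASW11,Fuk14} or free
probability \cite{BCN16,CFZ,Col18}. Deterministic constructions are more
recent \cite{LW26,SG26}.

Let $\Phi_n$ be the channel with output dimension $k$, environment
dimension $n$ and input dimension $\lfloor tkn\rfloor$ given by a Haar
random isometry. The application in \cite[Theorem 3.5]{CFZ} is the case
$t\sim k^{-r}$, $1\le r<2$, of the following statement.

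\begin{theorem}\label{thm:violation}
Suppose that $t=t(k)\in(0,1)$, that $kt$ is bounded, and that
$k^2t\to\infty$. For every sufficiently large $k$, almost surely,
\[
\limsup_{n\to\infty}H^{\min}(\Phi_n\otimes\overline{\Phi_n})
<2\liminf_{n\to\infty}H^{\min}(\Phi_n).
\]
\end{theorem}

The proof in \cite{CFZ} relies on the limit theorem for output sets from
\cite{BCN12}. We give a self-contained proof from a net and an exponential
moment. It is a variant of Fukuda's net argument \cite{Fuk14}, in which
duality removes the need for L\'evy's lemma and for Lipschitz estimates on
the sphere. We also show how Theorem~\ref{thm:main} gives the better
constants of \cite{CFZ}.

\subsection{Plan of the paper}

Section~\ref{sec:words} recalls the orthogonality of reduced words.
Section~\ref{sec:estimates} proves the norm estimates, and
Section~\ref{sec:atoms} treats the atoms. Section~\ref{sec:moe} is devoted
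to Theorem~\ref{thm:violation}.

\section{Norm estimates}\label{sec:norm}

\subsection{Reminders on freeness}\label{sec:words}

We may assume that $a$ and $p$ generate $\A$. All the statements of this
section are immediate when $t=1$ or $a$ is a scalar, so in the proofs we
assume that $t<1$ and $\sigma:=\sigma(a)>0$. Put
\[
u=\frac{p-t}{\sqrt{t(1-t)}},\qquad b=\frac{a-\tau(a)}{\sigma}.
\]
Both are self-adjoint, with mean $0$ and variance $1$. The algebra $\A$
acts by left multiplication on $\mathcal H=L^2(\A,\tau)$, whose inner
product is $\langle x,y\rangle=\tau(y^*x)$.

An \emph{$a$-letter} is a polynomial in $a$ of trace zero. A \emph{word} is
a product in which $a$-letters and the letter $u$ alternate, and $1$ counts
as the empty word. The words span a dense subspace of $\mathcal H$.
Freeness says that every nonempty word has trace zero. It follows that two
words satisfy
\begin{equation}\label{eq:words}
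\langle x_1\cdots x_m,\,y_1\cdots y_l\rangle=\prod_{i=1}^m\tau(y_i^*x_i)
\end{equation}
if they have the same length and start with the same type of letter, and
that they are orthogonal otherwise. Indeed, suppose that $x_1$ and $y_1$
have the same type. Write $y_1^*x_1$ as its trace plus a centered part. The
centered part contributes $0$ by freeness, and we conclude by induction. If
the types differ, or exactly one word is empty, freeness applies directly.

Let $K$ be the closed span of the words that do not start with $u$,
including $1$. The remaining words are obtained from these by putting $u$
in front. Hence \eqref{eq:words} gives the following.

\begin{lemma}\label{lem:K}
We have the orthogonal decomposition $\mathcal H=K\oplus uK$, and
$\|u\eta\|=\|\eta\|$ for $\eta\in K$. The map $S\eta=bu\eta$ is an isometry
of $K$ into itself, and the vectors $S^j1=(bu)^j$, $j\ge0$, are
orthonormal.
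\end{lemma}

\subsection{The main estimates}\label{sec:estimates}

\begin{lemma}\label{lem:identity}
The map
\[
W\eta=t^{-1/2}p\eta=\sqrt t\,\eta+\sqrt{1-t}\,u\eta
\]
is a unitary from $K$ onto $p\mathcal H$. For every unit vector
$\eta\in K$,
\begin{equation}\label{eq:identity}
\langle aW\eta,W\eta\rangle
=t\langle a\eta,\eta\rangle
+2\sigma\sqrt{t(1-t)}\,\re\langle S\eta,\eta\rangle+(1-t)\tau(a).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, $W$ is isometric. It is onto because $pu$ is a
multiple of $p$, so that $p\mathcal H=pK+puK=pK$. Expanding gives
\[
\langle aW\eta,W\eta\rangle=t\langle a\eta,\eta\rangle
+2\sqrt{t(1-t)}\,\re\langle au\eta,\eta\rangle
+(1-t)\langle au\eta,u\eta\rangle.
\]
Now substitute $au\eta=\tau(a)u\eta+\sigma S\eta$, and use that $u\eta$ is
orthogonal to the vectors $\eta$ and $S\eta$ of $K$.
\end{proof}

Let $\lambda^+$ and $\lambda^-$ be the largest and smallest points of the
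spectrum of $pap$ in $p\A p$.

\begin{theorem}\label{thm:edges}
Let $a\in\A$ satisfy $L^-\le a\le L^+$, and let $t\in(0,1]$. For either
choice of sign,
\[
tL^-\le\lambda^\pm\mp2\sigma(a)\sqrt{t(1-t)}-(1-t)\tau(a)\le tL^+.
\]
\end{theorem}

\begin{proof}
The algebra $p\A p$ acts faithfully on $p\mathcal H$. So $\lambda^+$ and
$\lambda^-$ are the supremum and the infimum of \eqref{eq:identity} over
unit vectors $\eta\in K$. The first term on the right always lies in
$[tL^-,tL^+]$. The quantity $\re\langle S\eta,\eta\rangle$ lies in
$[-1,1]$, and it equals $\pm(1-1/m)$ at the unit vector
$\eta=m^{-1/2}\sum_{j=0}^{m-1}(\pm1)^jS^j1$. Its supremum is therefore $1$
and its infimum is $-1$, which proves the claim.
\end{proof}

Since $\lambda^-\le\lambda^+$ and
$\|a\|_{(t)}=\max\{\lambda^+,-\lambda^-\}$, this proves parts (1) and (2)
of Theorem~\ref{thm:main}. In particular,
\begin{equation}\label{eq:centered}
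\|a\|_{(t)}\le t\|a\|+2\sigma(a)\sqrt{t(1-t)}
\qquad\text{if }\tau(a)=0.
\end{equation}

\begin{remark}
When $\mu_a^{\boxplus1/t}$ may have atoms, the upper bound in \cite{CFZ}
has an extra entry in the maximum. Theorem~\ref{thm:edges} shows that this
entry can be dropped. For $0\le a\le L$, the lower bound in \cite{CFZ} is
\[
(1-t)\tau(a)+(1+\epsilon)\sigma(a)\sqrt{t(1-t)}-tL
\]
with a certain $\epsilon\in[0,1]$. Theorem~\ref{thm:main}(2) with $L^-=0$
replaces $1+\epsilon$ by $2$ and removes the term $-tL$.
\end{remark}

\begin{example}
For $\mu_a=\frac12(\delta_{-1}+\delta_1)$, we find that $\|a\|_{(t)}$ is
within $t$ of $2\sqrt{t(1-t)}$. The exact value, recalled in \cite{CFZ}, is
$2\sqrt{t(1-t)}$ for $t\le1/2$ and $1$ for $t\ge1/2$.
\end{example}

\subsection{Atoms}\label{sec:atoms}

The norm estimates are now proved, and it remains to establish
Theorem~\ref{thm:main}(3). It follows at once from the next formula, which
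is due to Belinschi and Bercovici \cite{BB04}. We prove it using only the
space $K$.

\begin{theorem}\label{thm:atoms}
For $\lambda\in\R$, let $q$ be the spectral projection of $pap$ at
$\lambda$, taken in $p\A p$. Then
\[
\tau(q)=\max\{0,\ \mu_a(\{\lambda\})+t-1\}.
\]
\end{theorem}

\begin{proof}
Replacing $a$ by $a-\lambda$, we may take $\lambda=0$. Thus $q=pq=qp$ and
$paq=qap=0$, whence $\tau(qa)=\tau(qap)=0$. Let $r$ be the kernel
projection of $a$, and put $s=\tau(r)$. Since $q\ge p\wedge r$, we have
$\tau(q)\ge s+t-\tau(p\vee r)\ge s+t-1$. It therefore suffices to show that
$\tau(q)=s+t-1$ when $q\ne0$.

First, we show that $q=p\wedge r$. Let $P$ and $P_0$ be the orthogonal
projections onto $K$ and $K\ominus\C1$. The second space is the closed span
of the words starting with an $a$-letter. Right multiplication by $a$
preserves $K$, and right multiplication by $p$ preserves $K\ominus\C1$. As
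$\tau$ is a trace, these two operators are self-adjoint, so they commute
with $P$ and $P_0$ respectively. Put $\eta=P_0q$. Then $\eta p=\eta$ and
\[
(\eta+\tau(q))\,a=(Pq)a=P(qa)=P_0(qa).
\]
Multiply on the right by $q=pq$. The last expression becomes
$P_0(qap)\,q=0$. The first becomes
$\eta\,paq+\tau(q)aq=\tau(q)aq$. Hence $aq=0$, and so $q=p\wedge r$.

Second, we compute the trace of $p\wedge r$, which is classical. The case
$s=1$ is trivial, so let $0<s<1$. Work in the $L^2$ space of the algebra
generated by the free projections $p$ and $r$, where the letters are
multiples of $p-t$ and $r-s$. Let $Q$ and $Q'$ be the projections onto the
closed spans of the words not starting with $p-t$ and with $r-s$
respectively. The empty word belongs to both families, and every other word
belongs to exactly one, so
\[
\|Qq\|_2^2+\|Q'q\|_2^2=\|q\|_2^2+\tau(q)^2=\tau(q)+\tau(q)^2.
\]
Since $q=pq$, Lemma~\ref{lem:identity} for the pair $(r,p)$ gives
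$q=W\zeta$ with $\|\zeta\|_2=\|q\|_2$ and $Qq=\sqrt t\,\zeta$. Thus
$\|Qq\|_2^2=t\tau(q)$, and by symmetry $\|Q'q\|_2^2=s\tau(q)$. Dividing by
$\tau(q)$ yields $s+t=1+\tau(q)$.
\end{proof}

\section{Failure of additivity}\label{sec:moe}

\subsection{Strategy}

Let $k\ge2$ and $N=kn$. An isometry $V:\C^d\to\C^k\otimes\C^n$ defines the
channel $\Phi(X)=\Tr_{\C^n}(VXV^*)$, and the entrywise conjugate
$\overline V$ defines $\overline\Phi$. These two channels have the same
minimum output entropy. From now on $\|\cdot\|_2$ is the unnormalized
Hilbert--Schmidt norm, and we put
\[
R(\Phi)=\max_X\|\Phi(X)-I/k\|_2,
\]
the maximum being over states. The following two bounds are standard. The
first comes from \cite{Has09,BH10} and the second from \cite{HW08}.

\begin{lemma}\label{lem:entropy}
Put $\delta=d/N$, and suppose that $\delta k^2\ge1$. Then
\begin{align*}
H^{\min}(\Phi)&\ge\log k-kR(\Phi)^2,\\
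H^{\min}(\Phi\otimes\overline\Phi)
&\le2\log k+\delta-\delta\log(\delta k^2).
\end{align*}
\end{lemma}

\begin{proof}
If a state $Y$ on $\C^k$ has eigenvalues $y_i$, then
\[
\log k-H(Y)=\sum_iy_i\log(ky_i)\le\sum_iy_i(ky_i-1)=k\|Y-I/k\|_2^2.
\]
For the second bound, let $\beta_m=m^{-1/2}\sum_{i=1}^me_i\otimes e_i$ and
$\rho=(\Phi\otimes\overline\Phi)(\beta_d\beta_d^*)$. Up to the order of the
tensor factors, $\beta_N=\beta_k\otimes\beta_n$. Hence
\[
\langle\rho\beta_k,\beta_k\rangle
\ge|\langle(V\otimes\overline V)\beta_d,\beta_N\rangle|^2
=\frac{(\Tr V^*V)^2}{dN}=\delta.
\]
Apply Gibbs' inequality $H(\rho)\le\log\Tr e^h-\Tr(\rho h)$ with
$h=\log(\delta k^2)\,\beta_k\beta_k^*$, and note that
$\Tr e^h\le k^2(1+\delta)\le k^2e^\delta$.
\end{proof}

\subsection{The random channels}

Fix $k$ and $t\in(0,1)$. For large $n$, let $V_n$ consist of the first
$d=\lfloor tN\rfloor$ columns of a Haar unitary of size $N=kn$, and let
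$\Phi_n$ be the associated channel. Let $\Sigma$ be the set of traceless
Hermitian $k\times k$ matrices $a$ with $\|a\|_2=1$. Since
$\Tr[a(\Phi_n(X)-I/k)]=\Tr[XV_n^*(a\otimes I)V_n]$ for $a\in\Sigma$,
\begin{equation}\label{eq:dual}
R(\Phi_n)=\max_{a\in\Sigma}f_n(a),
\qquad f_n(a):=\|V_n^*(a\otimes I)V_n\|.
\end{equation}
The functions $f_n$ are $1$-Lipschitz, and the compact set $\Sigma$ does
not depend on $n$. Consequently, if for each fixed $a\in\Sigma$ we have
$\limsup_nf_n(a)\le c$ almost surely, then $\limsup_nR(\Phi_n)\le c$ almost
surely.

\subsection{Distance to the maximally mixed state}

\begin{proposition}\label{prop:radius}
Almost surely,
$\limsup_nR(\Phi_n)\le20\big(t+\sqrt{t/k}\big)$.
\end{proposition}

\begin{proof}
Fix $a\in\Sigma$ with eigenvalues $a_1,\dots,a_k$, and put $A=a\otimes I$.
Let $g$ be a standard complex Gaussian vector in $\C^N$. Then $y=g/|g|$ is
uniform on the sphere and independent of $|g|$, and $\mathbb E|g|^2=N$. Let
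$|\theta|\le1/2$. By Jensen's inequality, and since
$-\log(1-x)\le x+x^2$ for $|x|\le1/2$,
\[
\mathbb E\,e^{\theta N\langle Ay,y\rangle}
\le\mathbb E\,e^{\theta\langle Ag,g\rangle}
=\prod_{i=1}^k(1-\theta a_i)^{-n}\le e^{n\theta^2}.
\]
Take $\theta=\min\{1/2,\sqrt{tk}\}$ and $\varepsilon=5t/\theta+\theta/k$.
Markov's inequality, applied with $\theta$ and with $-\theta$, gives
$\mathbb P(|\langle Ay,y\rangle|>\varepsilon)\le2e^{-5tN}$.

By the usual volume bound, the unit sphere of $\C^d$ has a $\frac14$-net
$\mathcal N$ with at most $9^{2d}\le e^{4.4tN}$ points. Every Hermitian $Y$
satisfies $\|Y\|\le2\max_{x\in\mathcal N}|\langle Yx,x\rangle|$. For each
$x\in\mathcal N$ the vector $V_nx$ is distributed as $y$, so
\[
\mathbb P(f_n(a)>2\varepsilon)\le2e^{-0.6tN}.
\]
By the Borel--Cantelli lemma, almost surely
$\limsup_nf_n(a)\le2\varepsilon\le20t+12\sqrt{t/k}$. The observation after
\eqref{eq:dual} completes the proof.
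\end{proof}

\begin{remark}
The estimate of the $(t)$-norm improves the constants. The strong
convergence theorem of Collins and Male \cite{CM14} implies that, for each
Hermitian $k\times k$ matrix $a$, almost surely $f_n(a)\to\|a\|_{(t)}$.
Here $a$ is identified with its vector of eigenvalues in $M_k$. For
$a\in\Sigma$ we have $\tau(a)=0$, $\|a\|\le1$ and $\sigma(a)=k^{-1/2}$. So
\eqref{eq:centered} and \eqref{eq:dual} give, almost surely,
\[
\limsup_{n\to\infty}R(\Phi_n)\le t+2\sqrt{t(1-t)/k}.
\]
This is the bound of \cite[Theorem 3.4]{CFZ}, without its restriction
$t\le1-1/k$. Neither Theorem~\ref{thm:main} nor
Theorem~\ref{thm:violation} depends on this remark.
\end{remark}

\subsection{The violation}

\begin{proof}[Proof of Theorem~\ref{thm:violation}]
Let $k$ be so large that $tk^2>1$. Since $d/N\to t$,
Lemma~\ref{lem:entropy} and Proposition~\ref{prop:radius} give, almost
surely,
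\begin{multline*}
2\liminf_{n\to\infty}H^{\min}(\Phi_n)
-\limsup_{n\to\infty}H^{\min}(\Phi_n\otimes\overline{\Phi_n})\\
\ge t\left[\log(tk^2)-1-800\big(1+\sqrt{kt}\big)^2\right].
\end{multline*}
As $kt$ is bounded and $tk^2\to\infty$, the bracket is positive for large
$k$.
\end{proof}

Taking $t=1/k$ and passing to complementary channels, which changes neither
minimum output entropy, we obtain channels on $M_n(\C)$ with environment
dimension $k$ that violate additivity. This is the form given in
\cite[Theorem 1.2]{CFZ}. The preceding remark allows $800$ to be replaced
by $8$. We do not optimize $k$; for small output dimensions see
\cite{BCN16}.

\begin{thebibliography}{ASW11}

\bibitem[Ans12]{Ans}
M.~Anshelevich, \emph{Free evolution on algebras with two states II},
arXiv:1204.0289.

\bibitem[ASW11]{ASW11}
G.~Aubrun, S.~Szarek and E.~Werner, \emph{Hastings's additivity
counterexample via Dvoretzky's theorem}, Comm. Math. Phys. 305 (2011).

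\bibitem[BB04]{BB04}
S.~T. Belinschi and H.~Bercovici, \emph{Atoms and regularity for measures
in a partially defined free convolution semigroup}, Math. Z. 248 (2004).

\bibitem[BCN12]{BCN12}
S.~T. Belinschi, B.~Collins and I.~Nechita, \emph{Eigenvectors and
eigenvalues in a random subspace of a tensor product}, Invent. Math. 190
(2012).

\bibitem[BCN16]{BCN16}
S.~T. Belinschi, B.~Collins and I.~Nechita, \emph{Almost one bit violation
for the additivity of the minimum output entropy}, Comm. Math. Phys. 341
(2016).

\bibitem[BH10]{BH10}
F.~Brand\~ao and M.~Horodecki, \emph{On Hastings' counterexamples to the
minimum output entropy additivity conjecture}, Open Syst. Inf. Dyn. 17
(2010).

\bibitem[Bia97]{Bia97}
P.~Biane, \emph{On the free convolution with a semi-circular distribution},
Indiana Univ. Math. J. 46 (1997).

\bibitem[BV95]{BV95}
H.~Bercovici and D.~Voiculescu, \emph{Superconvergence to the central limit
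and failure of the Cram\'er theorem for free random variables}, Probab.
Theory Related Fields 103 (1995).

\bibitem[CFZ14]{CFZ}
B.~Collins, M.~Fukuda and P.~Zhong, \emph{Estimates for compression norms
and additivity violation in quantum information}, arXiv:1408.3957.

\bibitem[CM14]{CM14}
B.~Collins and C.~Male, \emph{The strong asymptotic freeness of Haar and
deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[Col18]{Col18}
B.~Collins, \emph{Haagerup's inequality and additivity violation of minimum
output entropy}, Houston J. Math. 44 (2018).

\bibitem[CS14]{CS}
I.~Charlesworth and D.~Shlyakhtenko, \emph{Regularity of polynomials in
free variables}, arXiv:1408.0580.

\bibitem[Fuk14]{Fuk14}
M.~Fukuda, \emph{Revisiting additivity violation of quantum channels},
Comm. Math. Phys. 332 (2014); arXiv:1307.0707.

\bibitem[Has09]{Has09}
M.~B. Hastings, \emph{Superadditivity of communication capacity using
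entangled inputs}, Nature Physics 5 (2009).

\bibitem[HW08]{HW08}
P.~Hayden and A.~Winter, \emph{Counterexamples to the maximal $p$-norm
multiplicativity conjecture for all $p>1$}, Comm. Math. Phys. 284 (2008).

\bibitem[Jun05]{Jun05}
M.~Junge, \emph{Embedding of the operator space $OH$ and the logarithmic
`little Grothendieck inequality'}, Invent. Math. 161 (2005);
arXiv:math/0410235.

\bibitem[Kar07]{Kar07}
V.~Kargin, \emph{On superconvergence of sums of free random variables},
Ann. Probab. 35 (2007).

\bibitem[LW26]{LW26}
B.~Lovitz and P.~Wu, \emph{Superadditivity of classical communication over
quantum channels via random and deterministic permutations},
arXiv:2608.25961.

\bibitem[MSY19]{MSY}
T.~Mai, R.~Speicher and S.~Yin, \emph{The free field: realization via
unbounded operators and Atiyah property}, arXiv:1905.08187.

\bibitem[NS96]{NS96}
A.~Nica and R.~Speicher, \emph{On the multiplication of free $N$-tuples of
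noncommutative random variables}, Amer. J. Math. 118 (1996).

\bibitem[SG26]{SG26}
L.~Shou and A.~V. Gorshkov, \emph{A constructive violation of additivity of
minimum output von Neumann entropy}, arXiv:2609.23946.

\bibitem[Sho04]{Sho04}
P.~W. Shor, \emph{Equivalence of additivity questions in quantum
information theory}, Comm. Math. Phys. 246 (2004).

\bibitem[Voi86]{Voi86}
D.~Voiculescu, \emph{Addition of certain non-commuting random variables},
J. Funct. Anal. 66 (1986).

\bibitem[WW26]{WW26}
M.~Wang and Y.~Wang, \emph{The Shubin--Vakilian--Wolff uncertainty
principle at half density}, arXiv:2609.13958.

\end{thebibliography}

\end{document}
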